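# Helicity protection and parametric resonance of neutrinos scattered by a Kerr black hole with an accretion disk

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study analytically the spin oscillations of neutrinos scattered by a Kerr black hole inside a stationary, axisymmetric matter flow. Simulations in the ultra-relativistic limit have found no helicity flip. We keep $m/E$ finite and obtain the flip amplitude with an $O(m/E)$ error that is uniform over all scattering trajectories. The outcome is decided by the matter phase accumulated in one polar period of each spherical photon orbit. If this phase is never a multiple of $2\pi$, the flip probability is $O(m^2/E^2)$ on every trajectory. If it is such a multiple on one orbit, and an explicit integral does not vanish there, some neutrinos are converted almost completely at any high energy. For "Polish doughnut" disks we prove that both regimes occur and find the sharp density threshold between them. The converting trajectories lie exponentially close to the edge of the shadow.

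## I. Introduction

Because neutrinos are massive, external fields can turn an active left-handed Dirac neutrino into a sterile right-handed one. Gravity is one such field. A matter current transversal to the neutrino momentum is another [1,2]. Both are present near an accreting black hole (BH).

Deka and Dvornikov [3] simulated ultra-relativistic neutrinos scattered by a Kerr BH with a thick unmagnetized disk. For three BH spins, eight incident angles and both senses of disk rotation, they found the survival probability $P_{\rm LL}=1$. The purely gravitational case was examined earlier in Ref. [4]. At $m/E=0$ the result is expected from chirality conservation. However, a neutrino can wind around the BH arbitrarily many times, so it does not follow that the flip is small on all trajectories when $m/E$ is small.

Finite-mass effects in vacuum are known for weak fields [5], for the Schwarzschild metric [6] and for equatorial motion in the Kerr metric [7]. Parallel transport along general Kerr geodesics was solved by Marck [8]. Geng *et al.* [9] recently derived the logarithmic growth of the precession angle near the critical impact parameter in static spherical spacetimes without matter. Dvornikov [10] included matter for circular equatorial orbits, where the Hamiltonian is constant. He found that matter suppresses the oscillations unless it moves together with the neutrino.

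Here we treat all scattering trajectories, any spin $0\le a<M$, and a general stationary axisymmetric flow. We show that the problem reduces to a periodic one on the spherical photon orbits. The mechanism that appears is parametric resonance, which is well known for neutrinos in periodic media and fields [11,12]. We borrow the monodromy method from that literature. To our knowledge, the uniform reduction, the resulting criterion and the density threshold are new.

The plan is as follows. Section II states the problem, and Sec. III gives the required properties of the trajectories. In Sec. IV we derive the spin evolution and prove the general theorems. Section V applies them to the Polish doughnut, and Sec. VI gives estimates. We conclude in Sec. VII.

## II. A brief description of the problem

We use units $G=c=\hbar=1$ and the signature $(-,+,+,+)$. A left-handed neutrino of mass $m$ and energy $E$ arrives from infinity at the polar angle $\theta_i$ and escapes to infinity. We put $\epsilon=m/E$.

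As in Ref. [3], we work in the one-flavor quasiclassical model [10,13]. The neutrino follows a geodesic, and its spin obeys

$$\frac{DS}{d\tau}=\mathbf V\times S . \tag{1}$$

Here $\mathbf V$ is the projection of the electroweak potential $V^\mu$ on the neutrino rest space. For electron neutrinos in an unpolarized hydrogen plasma with four-velocity $U^\mu$, one has $V^\mu=\sqrt2G_Fn_eU^\mu$.

We assume only that $V$ is stationary, axisymmetric and locally Lipschitz outside the horizon, and that $V=O(r^{-2})$ at infinity. Radial inflow, polarization and differential rotation of the plasma components are allowed.

Let $P_{\rm LR}=1-P_{\rm LL}$, and let $P_{\max}(\epsilon)$ be its supremum over all scattering trajectories. We use two terms:

- The helicity is **protected** if $P_{\max}\le C\epsilon^2$ for all small $\epsilon$.
- The conversion is **complete** if, for every small $\epsilon>0$, some scattering trajectory has $P_{\rm LL}\le C\epsilon^2$.

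The constants $C$, and those implied by $O(\cdot)$, may depend on $M$, $a$ and $V$. They never depend on $\epsilon$ or on the scattering trajectory.

## III. The Kerr spacetime and the scattering trajectories

In Boyer–Lindquist coordinates let $z=\cos\theta$, $\Sigma=r^2+a^2z^2$ and $\Delta=r^2-2Mr+a^2$. The horizon is at $r=r_+$. The Killing vectors are $\xi=\partial_t$ and $\eta=\partial_\phi$. We use Carter's orthonormal frame,

$$\omega^0=\sqrt{\tfrac{\Delta}{\Sigma}}\,(dt-a\sin^2\!\theta\,d\phi),\quad \omega^1=\sqrt{\tfrac{\Sigma}{\Delta}}\,dr,\quad \omega^2=\sqrt\Sigma\,d\theta,\quad \omega^3=\tfrac{\sin\theta}{\sqrt\Sigma}\,[(r^2+a^2)d\phi-a\,dt].$$

Let $k=p/E=dx/d\lambda$. Then $k\cdot k=-\epsilon^2$, $k\cdot\xi=-1$ and $d\tau=\epsilon\,d\lambda$. Let $\ell=k\cdot\eta$, and let $Q$ be the Carter constant divided by $E^2$. A dot denotes $d/d\lambda$. A prime denotes $d/ds$, where $ds=d\lambda/\Sigma$ defines the Mino time. With

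$$A=r^2+a^2-a\ell,\qquad K=Q+(\ell-a)^2\ge0,\qquad B=Q+\ell^2-(1-\epsilon^2)a^2,$$

the equations of motion are [14]

$$r'^2=R(r)=A^2-\Delta(K+\epsilon^2r^2)=(1-\epsilon^2)r^4+2M\epsilon^2r^3-Br^2+2MKr-a^2Q, \tag{2}$$

$$z'^2=Q-Bz^2-(1-\epsilon^2)a^2z^4 . \tag{3}$$

The frame components of $k$ are

$$k^{\hat a}=\left(\frac{A}{\sqrt{\Delta\Sigma}},\ \frac{r'}{\sqrt{\Delta\Sigma}},\ \frac{\theta'}{\sqrt\Sigma},\ \frac{\ell-a\sin^2\theta}{\sqrt\Sigma\,\sin\theta}\right).$$

Since $R(r_+)\ge0$, a root of $R$ outside the horizon requires $B>0$. Equation (3) then gives $Q\ge0$. We write $Q=q^2$ and $\mathbf b=(\ell,q)$. The polar motion is periodic, and its Mino period $T$ is smooth in $(\mathbf b,\epsilon^2)$. At $q=0$ we take the limiting value $T=2\pi/\sqrt B$.

The spherical photon orbits correspond to multiple roots $r_*>r_+$ of $R$ at $\epsilon=0$. Their parameters form a closed curve $\Gamma_0$ in the $\mathbf b$ plane [15]. Its part with $q\ge0$ is an arc joining the two circular photon orbits. Their radii are $r_1$ (prograde) and $r_2$ (retrograde), and $r_1\le r_*\le r_2$.

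The next lemma includes a finite-mass version of the familiar logarithmic law for near-critical rays [16].

**Lemma 1.** There are $\epsilon_0,\kappa>0$, $r_{\min}>r_+$ and an open neighborhood $\mathcal N$ of $\Gamma_0$ such that the following holds for $0\le\epsilon\le\epsilon_0$.

(a) The spherical orbits with $\mathbf b\in\mathcal N$ form a smooth closed curve $\Gamma_\epsilon$ at distance $O(\epsilon^2)$ from $\Gamma_0$. The points of $\mathcal N$ on one side of it describe scattering.

(b) Every scattering trajectory has $r\ge r_{\min}$ and $|k^{\hat a}|\le C$. If $\mathbf b\notin\mathcal N$, its total Mino time is at most $C$.

(c) For a scattering trajectory with $\mathbf b\in\mathcal N$, let $\mathbf b_*$ be the nearest point of $\Gamma_\epsilon$, $r_*$ the radius of that orbit, and $d=|\mathbf b-\mathbf b_*|$. Put $s=0$ at the turning point. There is an interval $[-s_0,s_0]$, outside which the Mino time is at most $C$, such that

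$$|r-r_*|+|r'|+d\le Ce^{-\kappa(s_0-|s|)}\qquad(|s|\le s_0), \tag{4}$$

$$2s_0=\mu^{-1}\ln(M/d)+O(1),\qquad \mu^2=\tfrac12R_{rr}(r_*;\mathbf b_*). \tag{5}$$

*Proof.* We first note a fact about $\epsilon=0$. If $R(r_+)=0$, then $A(r_+)=0$. This gives $\ell\ne a$, $K>0$ and $R_r(r_+)=-K\Delta_r<0$. Hence $R(r_+)>0$ whenever $R\ge0$ just outside the horizon.

(a) On $\Gamma_0$ we have $R=(r-r_*)^2(r^2+2r_*r+\text{const})$. The last factor increases for $r>0$ and is nonnegative at $r_+$. By the fact above, it is positive for all $r\ge r_+$. Thus $R_{rr}(r_*)>0$ and $r_*$ is the only exterior root. Also $K>0$, since $K=0$ would give $R=r^4$.

At $r_*$ we have $\partial_qR=-2q\Delta$. For $q=0$ we have $(\ell-a)\partial_\ell R=-2r_*^2A$, which is nonzero because $A^2=\Delta K$. Therefore $\nabla_{\mathbf b}R\ne0$ on $\Gamma_0$.

By the implicit function theorem, for $\mathbf b$ near $\Gamma_0$ and small $\epsilon$, $R$ has a nondegenerate minimum at a point $r_m$. Its value $-D$ is smooth in $(\mathbf b,\epsilon^2)$, and $\Gamma_\epsilon=\{D=0\}$ is a regular level set. Scattering occurs exactly when $D>0$, and then $d/C\le D\le Cd$.

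(b) Let $r_0$ be the turning point. At any point of the trajectory with $r\ge3M$, Eq. (2) gives $\sqrt{\Delta K}\le r^2+a\sqrt K$, and so $\sqrt K\le3r$. Hence $|\mathbf b|\le C\max(r_0,M)$.

For large $r_0$, the function $R(r_0y)/r_0^4$ equals $(1-\epsilon^2)y^2(y^2-1)$ plus a cubic that vanishes at $y=1$ and has coefficients $O(1/r_0)$. The total Mino time $2\int_{r_0}^\infty dr/\sqrt R$ is then $O(1/r_0)$.

For bounded $r_0$ we use compactness. Any sequence of trajectories with $\epsilon\to0$ has a subsequence whose limit satisfies $R(r_0)=0$ and $R\ge0$ on $[r_0,\infty)$. By the fact above, $r_0>r_+$. This gives $r_{\min}$ and hence the bound on $k^{\hat a}$. If the limit has $\mathbf b\notin\mathcal N$, then $r_0$ is the largest root and is simple. The Mino time is continuous there, so it stays bounded.

(c) Put $x=r-r_m$. Choose $\delta$ and $\kappa$ so that $R_{rr}\ge2\kappa^2$ for $|x|\le\delta$. Take $\mathcal N$ and $\epsilon_0$ so small that $x(0)<\delta/2$, and $R\ge r^4/C$ for $x\ge\delta$. Define $s_0$ by $x(\pm s_0)=\delta$. The remaining Mino time is then bounded.

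Inside the interval, $x>0$ and $x''=R_r/2\ge\kappa^2x$. The maximum principle gives $x\le\delta\cosh(\kappa s)/\cosh(\kappa s_0)$. Moreover $x'^2\le Cx^2$, $d\le Cx(0)^2$ and $|r_m-r_*|\le Cd$. This proves Eq. (4).

Finally, let $y=\sqrt{R+D}$. Then $dx/dy=\mu^{-1}+O(y+d)$, and

$$s_0=\int_{\sqrt D}^{y(\delta)}\frac{\mu^{-1}+O(y+d)}{\sqrt{y^2-D}}\,dy .$$

This gives Eq. (5). ∎

## IV. The evolution of neutrino helicity

### A. The effective Hamiltonian

Define

$$n=\frac{k/\epsilon-\epsilon\xi}{h},\qquad h=\sqrt{1+\epsilon^2\,\xi\cdot\xi}.$$

This unit vector is orthogonal to $k$ and is regular in the ergoregion. At infinity it is the usual helicity axis. Complete it to a right-handed rest frame $(e_1,e_2,n)$, and put $e=e_1+ie_2$. The vectors $e_{1,2}$ span the plane orthogonal to $k$ and $\xi$, which we call the screen.

The angular velocity $\varpi$ of this frame has the components

$$\varpi_1+i\varpi_2=i\,e\cdot\nabla_kn=-\frac{i\epsilon}{h}\,e\cdot\nabla_k\xi,\qquad \varpi_3=e_2\cdot\nabla_ke_1 .$$

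By Eq. (1), the spin precesses in this frame with angular velocity $\epsilon\mathbf V-\varpi$. For $\psi=(\psi_{\rm R},\psi_{\rm L})^{\rm T}$ this gives the exact equation

$$i\dot\psi=\frac12\begin{pmatrix}-v&\epsilon\bar w\\ \epsilon w&v\end{pmatrix}\psi, \tag{6}$$

$$v=-\frac{V\cdot k-\epsilon^2\,V\cdot\xi}{h}+e_2\cdot\nabla_ke_1,\qquad w=e\cdot\Big(V+\frac ih\nabla_k\xi\Big). \tag{7}$$

At $\epsilon=0$, Eq. (6) is diagonal. This recovers the result $P_{\rm LL}=1$ of Ref. [3] for every spin, angle and disk.

The Gram determinant of $k$ and $\xi$ is $-h^2$. Lemma 1(b) therefore shows that the projector on the screen is bounded. Since $V$ and $\nabla\xi$ are $O(r^{-2})$, every scattering trajectory satisfies

$$\Sigma|w|\le C . \tag{8}$$

**Lemma 2.** Let $\mathcal U_1$ and $\mathcal U_2$ be the evolution operators of Eq. (6) over the same interval, with coefficients $(v_1,w_1)$ and $(v_2,w_2)$. Let $\dot\chi=v_1-v_2$. There are diagonal unitary matrices $\mathcal D_1,\mathcal D_2$ such that

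$$\|\mathcal U_1-\mathcal D_1\mathcal U_2\mathcal D_2\|\le\frac\epsilon2\int|w_1e^{i\chi}-w_2|\,d\lambda .$$

*Proof.* The substitution $\psi\to\mathrm{diag}(e^{i\chi/2},e^{-i\chi/2})\psi$ changes $(v_1,w_1)$ into $(v_2,w_1e^{i\chi})$. The bound follows from Duhamel's formula and unitarity. ∎

Taking $w_2=0$ and using Eq. (8), we see that **the evolution over a bounded Mino time is diagonal up to $O(\epsilon)$**. Only near-critical trajectories can behave differently.

### B. The frame near the spherical orbits

Let $X=(k^{\hat1},k^{\hat0},0,0)$, $Y=(0,0,-k^{\hat3},k^{\hat2})$ and $\zeta=r+iaz$. The vectors $X$, $Y$ and $k$ are mutually orthogonal, and

$$X\cdot X=\frac{K+\epsilon^2r^2}{\Sigma},\quad Y\cdot Y=\frac{K-\epsilon^2a^2z^2}{\Sigma},\quad X\cdot\xi=-\dot r,\quad Y\cdot\xi=a\dot z .$$

Taking the exterior derivative of $\xi_\mu dx^\mu=-dt+(2Mr/\Sigma)(dt-a\sin^2\theta\,d\phi)$ gives

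$$\nabla_k\xi=\mathrm{Re}(M/\bar\zeta^2)\,X-\mathrm{Im}(M/\bar\zeta^2)\,Y .$$

The contractions of $k$ with the Killing–Yano tensor and with its dual are $f=rY-azX$ and $F=rX+azY$. Along any geodesic they satisfy [8,17]

$$\nabla_kf=0,\qquad f\cdot f=K,\qquad \nabla_kF=k-\epsilon^2\xi . \tag{9}$$

Following Marck's idea, near the spherical orbits we choose $e_1$ along the screen projection $f_\perp=f-(f\cdot n)n$. This frame is smooth in $k$, also at $\epsilon=0$. Both $f\cdot n$ and $e_2\cdot\nabla_kn$ are $O(\epsilon)$, so

$$e_2\cdot\nabla_ke_1=-\frac{(f\cdot n)(e_2\cdot\nabla_kn)}{|f_\perp|}=O(\epsilon^2).$$

At $\epsilon=0$, $e_2$ is along the screen projection of $F$. The orientation can be checked at a prograde equatorial turning point. Since $f+iF=\zeta(Y+iX)$, we obtain

$$e=\frac{\zeta}{\sqrt K}\,(Y+iX-i\dot\zeta k),\qquad v=-V\cdot k,\qquad w=e\cdot V-\frac{M\sqrt K}{\bar\zeta^{3}} . \tag{10}$$

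Differentiating $(f+iF)\cdot\xi=-i\zeta\dot\zeta$ with the help of Eq. (9) gives an identity for null geodesics,

$$\frac{d}{d\lambda}(\zeta\dot\zeta)=1-\frac{MK}{\bar\zeta^3}. \tag{11}$$

We also need regularity in the parameters. Up to a rotation about the axis, the angular motion in Mino time is that of a particle on a unit sphere in the smooth potential $-\frac12(1-\epsilon^2)a^2z^2$. Let $\sigma$ be the Mino time divided by $T$, counted from a point where $z=0$ and $z'=q$. By stationarity and axial symmetry, the coefficients $T\Sigma v$ and $T\Sigma w$ of Eq. (6) in the variable $\sigma$ are Lipschitz functions of $(r,r',\mathbf b,\epsilon^2,\sigma)$, with period 1 in $\sigma$. This includes equatorial orbits and orbits through the axis.

### C. Reduction to one polar period

On a spherical orbit $\mathbf b_*\in\Gamma_\epsilon$, Eq. (6) is periodic. Write its evolution operator over $0\le\sigma\le1$ as

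$$\mathcal M=\begin{pmatrix}\alpha&-\bar\beta\\ \beta&\bar\alpha\end{pmatrix},\qquad \cos\vartheta=\mathrm{Re}\,\alpha,\quad 0\le\vartheta\le\pi .$$

**Theorem 1.** Let $0<\epsilon\le\epsilon_0$. A scattering trajectory with $\mathbf b\notin\mathcal N$ has $P_{\rm LR}\le C\epsilon^2$. If $\mathbf b\in\mathcal N$, its evolution operator is

$$\mathcal U=\mathcal D_1\mathcal M^N\mathcal D_2+O(\epsilon),\qquad N=\left\lfloor\frac{\ln(M/d)}{\mu T}\right\rfloor . \tag{12}$$

Here $\mathcal D_{1,2}$ are diagonal unitary matrices, and $\mathcal M$, $\mu$, $T$ are taken at $\mathbf b_*$. In particular,

$$\sqrt{P_{\rm LR}}=|\beta|\,\frac{|\sin N\vartheta|}{\sin\vartheta}+O(\epsilon), \tag{13}$$

with the first term read as zero if $\beta=0$. The errors are independent of $N$.

*Proof.* The first claim follows from Lemma 1(b), Eq. (8) and Lemma 2.

For $\mathbf b\in\mathcal N$, the evolution outside $[-s_0,s_0]$ is diagonal up to $O(\epsilon)$. Inside this interval, compare the trajectory with the spherical orbit $\mathbf b_*$ at equal values of $\sigma$. By Eq. (4) and the Lipschitz property, their coefficients differ by at most $C\rho(s)$, where $\rho(s)=e^{-\kappa(s_0-|s|)}$.

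In Lemma 2 choose $\chi=0$ at the turning point. Then $|\chi(s)|\le C\int_0^{|s|}\rho\le C\rho(s)$. The integrand in Lemma 2 is thus at most $C\rho$, and $\int\rho\,ds\le2/\kappa$. So the two evolutions agree up to diagonal factors and $O(\epsilon)$, however long the interval is.

By Eq. (5) and $T(\mathbf b)=T(\mathbf b_*)+O(d)$, the interval has length $N+O(1)$ in $\sigma$. Moving its ends by bounded amounts to integer values of $\sigma$ costs another $O(\epsilon)$. This proves Eq. (12). Equation (13) follows from $\mathcal M^N\sin\vartheta=\mathcal M\sin N\vartheta-\sin(N-1)\vartheta$. ∎

Every sufficiently large $N$ is realized at every $\mathbf b_*$. To see this, let $\mathbf b$ approach $\mathbf b_*$ along the normal to $\Gamma_\epsilon$ from the scattering side.

### D. The resonance criterion

For a spherical **photon** orbit with affine polar period $\Lambda$, use Eq. (10) to define

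$$\varphi(\lambda)=-\int_0^\lambda V\cdot k\,d\lambda,\qquad \Phi=\varphi(\Lambda),\qquad \mathcal I=\int_0^\Lambda\Big(e\cdot V-\frac{M\sqrt K}{\bar\zeta^3}\Big)e^{i\varphi}\,d\lambda . \tag{14}$$

The origin $\lambda=0$ is at $\sigma=0$. We call the orbit *resonant* if $\Phi\in2\pi\mathbb Z$. We call the resonance *active* if also $\mathcal I\ne0$.

The Dyson series over one period, together with the Lipschitz dependence on the parameters, gives

$$\alpha=e^{i\Phi/2}+O(\epsilon^2),\qquad \beta=-\tfrac i2\,\epsilon\,e^{-i\Phi/2}\,\mathcal I+O(\epsilon^3). \tag{15}$$

Here $\Phi$ and $\mathcal I$ are taken at a point of $\Gamma_0$ within $O(\epsilon^2)$ of $\mathbf b_*$.

**Theorem 2.**

(a) For every admissible $V$, with the ratio read as zero when $\beta=0$,

$$\sqrt{P_{\max}}=\sup_{\Gamma_\epsilon}\frac{|\beta|}{\sqrt{(\mathrm{Im}\,\alpha)^2+|\beta|^2}}+O(\epsilon). \tag{16}$$

If every resonance is active, or there are none, then

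$$\sqrt{P_{\max}}=\max_{\Gamma_0}\frac{\epsilon|\mathcal I|}{\sqrt{\epsilon^2|\mathcal I|^2+4\sin^2(\Phi/2)}}+O(\epsilon). \tag{17}$$

(b) If no spherical photon orbit is resonant, the helicity is protected.

(c) If at least one resonance is active, the conversion is complete.

*Proof.* (a) We have $\sin^2\vartheta=(\mathrm{Im}\,\alpha)^2+|\beta|^2$. Theorem 1 therefore gives the upper bound in Eq. (16).

For the lower bound, let $\beta\neq0$ and $\vartheta_1=\min(\vartheta,\pi-\vartheta)\le\frac\pi2\sin\vartheta$. There are arbitrarily large $N$ for which $N\vartheta_1$ lies within $\vartheta_1/2$ of $\pi/2$ modulo $\pi$. For these, $|\sin N\vartheta|\ge1-\sin\vartheta$. The main term of Eq. (13) is then at least $|\beta|/\sin\vartheta-|\beta|$, and $|\beta|=O(\epsilon)$.

Under the additional hypothesis, $|\sin(\Phi/2)|+|\mathcal I|$ has a positive minimum on the compact curve $\Gamma_0$. The vector $(\sin(\Phi/2),\epsilon|\mathcal I|/2)$ thus has length at least $\epsilon/C$. By Eq. (15), it differs from $(\mathrm{Im}\,\alpha,|\beta|)$ by $O(\epsilon^2)$. Their directions differ by $O(\epsilon)$, which proves Eq. (17).

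(b) Here $|\sin(\Phi/2)|$ has a positive minimum, so the right side of Eq. (17) is $O(\epsilon)$.

(c) Take $\mathbf b_*$ within $O(\epsilon^2)$ of the active orbit. By Eq. (15),

$$\mathcal M=\pm\exp(-\tfrac i2\epsilon|\mathcal I|\hat\sigma)+O(\epsilon^2),$$

where $\hat\sigma$ is an off-diagonal Hermitian matrix with $\hat\sigma^2=1$. Both $\mathcal M$ and the exponential are unitary, so the error in the $N$th power is $O(N\epsilon^2)$. Equation (12) gives

$$\sqrt{P_{\rm LL}}=\left|\cos\frac{N\epsilon|\mathcal I|}{2}\right|+O(\epsilon+N\epsilon^2). \tag{18}$$

Choosing $N$ nearest to $\pi/(\epsilon|\mathcal I|)$ yields $P_{\rm LL}=O(\epsilon^2)$. ∎

The polar phase of the trajectory is arbitrary in this proof. Converting trajectories therefore exist in any beam with $|\cos\theta_i|<z_0$, where $z_0$ is the maximum of $z$ on the active orbit.

The condition $\mathcal I\neq0$ cannot be dropped from (c). For static spherical matter around a Schwarzschild BH, the Hamiltonian is constant on each spherical orbit. If $v\ne0$ there, all powers of $\mathcal M$ are diagonal up to $O(\epsilon)$, even when $\Phi=2\pi$. Such inactive resonances are covered by Eq. (16).

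## V. The "Polish doughnut" accretion disk

In this model [18], $U=U^t(\xi+\Omega\eta)$ and the specific angular momentum $l_0=-U_\phi/U_t$ is constant. With $W=\ln|U_t|$ and the polytropic index used in Ref. [3], the density is

$$n_e=\nu\,(W_{\rm in}-W)^3$$

inside the disk and zero outside. The scale $\nu>0$ is set by the polytropic constant. If the disk extends to infinity, we cut it off smoothly at any finite radius beyond $r_2$, symmetrically about the equator.

The center of the disk is a circular geodesic, so $|l_0|>2M>a$ [19]. Positive and negative $l_0$ describe co-rotating and counter-rotating disks.

Two geometries occur [18]. A disk that does not overflow its cusp has its inner edge outside $r_1$. An overflowing disk can fill the equatorial annulus $r_1\le r\le r_2$. For example, this happens if $W_{\rm in}>0$ and $|l_0|$ lies between its marginally stable and marginally bound values.

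We write $\Phi=\nu\hat\Phi$, where $\hat\Phi$ does not depend on $\nu$.

**Theorem 3.** Let $0\le a<M$, with either sense of disk rotation.

(a) If some spherical photon orbit is free of matter, the conversion is complete for every $\nu$. This includes every doughnut that does not overflow its cusp.

(b) Suppose that $n_e>0$ on the equatorial annulus $r_1\le r\le r_2$, and put

$$\nu_*=\frac{2\pi}{\max_{\Gamma_0}\hat\Phi},\qquad \nu^*=\frac{2\pi}{\min_{\Gamma_0}\hat\Phi}.$$

The helicity is protected for $0<\nu<\nu_*$. The conversion is complete for $\nu_*<\nu<\nu^*$, and also at $\nu=\nu_*$ if the two values coincide. Thus $\nu_*$ is the exact threshold.

(c) For $a=0$ and $W_{\rm in}\le1$, the threshold in (b) is reached when the equatorial electron density at $r=3M$ equals

$$n_*=\frac{1}{3\sqrt2\,G_FM}\sqrt{\frac{3\sqrt3M-|l_0|}{3\sqrt3M+|l_0|}}\,. \tag{19}$$

*Proof.* (a) On an empty orbit $\varphi=0$. Integrating Eq. (11) over one period gives $\mathcal I=-\Lambda/\sqrt K\ne0$. Theorem 2(c) applies.

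(b) The potential is timelike and future-directed inside the disk, so $v\ge0$. Every spherical photon orbit meets the annulus, and hence $\hat\Phi>0$. For $\nu<\nu_*$ we have $0<\Phi<2\pi$ on all of $\Gamma_0$, and Theorem 2(b) applies.

For $\nu_*<\nu<\nu^*$, the intermediate value theorem on the arc $q\ge0$ gives an orbit with $q>0$ and $\Phi=2\pi$. If $\hat\Phi$ is constant, every orbit has $\Phi=2\pi$ at $\nu=\nu_*$. It remains to show that **every orbit with $q>0$ and $\Phi=2\pi$ is active**.

Put $\mathcal V=\sqrt2G_Fn_eU^t$. For $\dot r=0$ we have $X\cdot\eta=0$ and $Y\cdot\eta=-(r^2+a^2)\dot z$. Equation (10) then gives

$$v=\mathcal V(1-\Omega\ell),\qquad w=-\frac{M\sqrt K}{\bar\zeta^3}-\frac{\mathcal V\,\Omega A\,\zeta\dot z}{\sqrt K}. \tag{20}$$

The functions $\mathcal V$ and $\Omega$ are even in $z$. After half a period, $z$ changes sign and $\varphi$ increases by $\pi$. Only the part of $w$ that changes sign under $(z,\dot z)\to(-z,-\dot z)$ therefore contributes to $\mathcal I$.

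The imaginary part of Eq. (11) is $ar\ddot z=-MK\,\mathrm{Im}\,\bar\zeta^{-3}$. The contributing part of $w$ is thus

$$\frac{r}{\sqrt K}\,(ia\ddot z-\mathcal V\Omega A\dot z).$$

Integrating the first term by parts and using $\dot\varphi=v$, we find

$$\mathcal I=\frac{r}{\sqrt K}\int_0^\Lambda\mathcal V\,[a-\Omega(r^2+a^2)]\,\dot z\,e^{i\varphi}\,d\lambda .$$

Computing $U^{\hat3}$ from the contravariant and from the covariant components of $U$ gives

$$U^t[\Omega(r^2+a^2)-a]=e^W\Big(\frac{l_0}{\sin^2\theta}-a\Big).$$

The function $\dot z$ is even in $\lambda$ and $\varphi$ is odd. The four quarter periods combine to

$$\mathcal I=-\frac{4\sqrt2\,G_F\,r}{\sqrt K}\int_0^{z_0}n_e\,e^W\Big(\frac{l_0}{1-z^2}-a\Big)\cos\varphi\;dz . \tag{21}$$

On this quarter period, $\varphi$ is nondecreasing from $0$ to $\pi/2$. Since $|l_0|>a$, the bracket has the sign of $l_0$. The integrand therefore has a fixed sign, and it is nonzero near $z=0$. Hence $\mathcal I\neq0$.

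(c) For $a=0$, all spherical photon orbits have $r=3M$ and $\Lambda=2\sqrt3\pi M$. At this radius the plasma speed relative to static observers is $u=|l_0|/(3\sqrt3M\sin\theta)$, and $e^{-2W}=3(1-u^2)$. The Doppler formula gives

$$v\le\sqrt6\,G_F\,n_e\sqrt{\frac{1+u}{1-u}}, \tag{22}$$

with equality for head-on motion.

Inside the disk, the logarithmic derivative of the right side with respect to $W$ is $1/u-3/(W_{\rm in}-W)$. A doughnut has $|l_0|\ge3\sqrt6M/2$, so $u\ge1/\sqrt2$ and $W\ge\frac12\ln\frac23$. For $W_{\rm in}\le1$ the derivative is therefore negative.

Since $W$ increases away from the equator, the bound (22) is largest on the equator. It is attained along the whole circular orbit that runs against the flow. That orbit maximizes $\Phi$, and setting $\Lambda v=2\pi$ on it gives Eq. (19). ∎

For $a=0$, the gravitational term of Eq. (20) is constant and drops out of Eq. (21). The resonance is then driven by the transversal matter current alone. This is the effect proposed in Ref. [1] and sought in Ref. [3].

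## VI. Estimates of the parameters

For hydrogen plasma,

$$\sqrt2G_Fn_eM\approx0.095\,\Big(\frac{n_e}{10^{18}\,{\rm cm}^{-3}}\Big)\Big(\frac{M}{10^8M_\odot}\Big).$$

Take $M=10^8M_\odot$, $a=0$ and an overflowing disk with $|l_0|=3.8M$. Equation (19) gives $n_*\approx1.4\times10^{18}\,{\rm cm}^{-3}$. This is close to the density scale used in Ref. [3].

Very little matter is needed for protection. The constants in the proofs are uniform for bounded $\nu$, and $\mathcal I\to-\Lambda/\sqrt K$ as $\nu\to0$. With $\langle v\rangle=\Phi/\Lambda$, Eq. (17) becomes

$$\sqrt{P_{\max}}=\max_{\Gamma_0}\Big(1+\frac{K\langle v\rangle^2}{\epsilon^2}\Big)^{-1/2}+O(\epsilon+\nu).$$

The crossover is at $\sqrt K\langle v\rangle\sim m/E$. For $m/E=10^{-7}$ and the same BH mass, it corresponds to $n_e\sim10^{11}\,{\rm cm}^{-3}$.

The resonant trajectories are very rare. Equation (13) gives $\sqrt{P_{\rm LR}}\le C\epsilon(1+N)$. For fixed $p>0$ and small $\epsilon$, a trajectory with $P_{\rm LR}\ge p$ must therefore satisfy

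$$d\le CM\exp\Big(-\frac{\sqrt p}{C}\,\frac Em\Big). \tag{23}$$

## VII. Results and conclusion

We have obtained the helicity-flip amplitude for all Kerr scattering trajectories in a general stationary axisymmetric flow, with a uniform $O(m/E)$ error (Theorem 1). Its largest value is given by Eq. (16). When every resonance is active, it reduces to the explicit formula (17), which involves only two integrals over spherical photon orbits.

The finding $P_{\rm LL}=1$ of Ref. [3] is exact at $m/E=0$. Whether it holds uniformly at small nonzero $m/E$ depends on the disk. For the Polish doughnut, with any subextremal spin and either sense of rotation, we find:

1. If the disk leaves a spherical photon orbit empty, some neutrinos are converted almost completely at every high energy.
2. If the disk fills the equatorial annulus of these orbits and $\nu<\nu_*$, then $P_{\rm LR}=O(m^2/E^2)$ on every scattering trajectory.
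3. Just above $\nu_*$, parametric resonance restores complete conversion.

These statements are theorems about the quasiclassical model (1). Complete conversion takes of order $E/m$ polar periods, in the exponentially thin layer (23). Wave-packet spreading and deviations from geodesic motion, which the model omits, would matter there. We therefore predict no observable loss of flux, and no sampling of trajectories at realistic energies would detect the resonance. For the higher resonances, $\Phi=4\pi,6\pi,\dots$, Theorem 2 applies, but we have not determined for which doughnuts $\mathcal I$ is nonzero.
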